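\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
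\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Rank stability in multiple $\Z_p$-extensions]
{Rank stability in multiple $\Z_p$-extensions of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abelian varieties whose rank is positive and does not grow in a given field extension are a basic tool in the study of diophantine definability.
For infinite extensions, such varieties have been available only over special base fields or under hypotheses on Selmer groups.
Let $p$ be an odd prime and $F$ any number field.
We construct, unconditionally, an abelian variety over $\Q$ of positive rank whose group of points over the compositum of all $\Z_p$-extensions of $F$ is finitely generated.
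\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Mordell--Weil groups in $\Z_p$-extensions}

Let $p$ be a prime number, $F$ a number field, and $A$ an abelian variety over $F$.
Mazur \cite{Maz72} asked when $A(F_\infty)$ is finitely generated for a $\Z_p$-extension $F_\infty/F$.
This is expected for the cyclotomic $\Z_p$-extension.
By Kato \cite{Kat04} and Rohrlich \cite{Roh84}, the expectation is correct when $A$ is an elliptic curve over $\Q$ and $F/\Q$ is abelian.
In an anticyclotomic $\Z_p$-extension, on the other hand, Heegner points can make the rank unbounded, as shown by Cornut \cite{Cor02} and Vatsal \cite{Vat03}.

For a general $F$ the automorphic tools behind these theorems are missing.
A descent argument also meets an obstacle: it involves the class groups along the tower, whose $\mu$-invariant is not known to vanish even in the cyclotomic case.

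\subsection{Rank stability}

For an algebraic extension $L/F$, one may ask for just one abelian variety $A$ such that $A(L)$ is \emph{infinite and finitely generated}.
Conditions of this kind are the arithmetic input in the work of Shlapentokh \cite{Shl09} and of Mazur--Rubin--Shlapentokh \cite{MRS24} on diophantine definitions in infinite extensions.

For finite extensions, the corresponding requirement is $\rank A(L) = \rank A(F) > 0$.
Its difficult part is the positivity, because controlling a Selmer group does not produce a rational point.
Mazur--Rubin \cite{MR10} obtained the positivity by assuming a consequence of the finiteness of Tate--Shafarevich groups.
Koymans--Pagano \cite{KP} and Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS} gave unconditional results for quadratic extensions by means of additive combinatorics.
For $\Z_p^2$-extensions, there are results under Iwasawa-theoretic hypotheses on $A$; see Lim \cite{Lim26}.
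We know of no unconditional result in the literature for $\Z_p^d$-extensions of an arbitrary number field.

\subsection{Main theorem}

We write $\wtil{F}$ for the compositum of all $\Z_p$-extensions of $F$.

\begin{thm}\label{thm:main_A}
Let $p$ be an odd prime and $F$ a number field.
There is an abelian variety $A$ over $\Q$ such that $A(\Q)$ is infinite and $A(\wtil{F})$ is finitely generated.
In particular,
\[
0 < \rank A(L) < \infty
\]
for every $\Z_p^d$-extension $L/F$.
If $F$ is Galois over $\Q$ and contains $\mu_p$, then $A$ can be chosen so that $\rank A(\wtil{F}) = \rank A(F)$.
\end{thm}

\begin{rem}
(1)
We assume neither the vanishing of a $\mu$-invariant, nor Leopoldt's conjecture, nor the finiteness of a Tate--Shafarevich group.

(2)
The prime $2$ is not covered, and we have no bound for $\dim A$.
The definability results of \cite{Shl09, MRS24} for infinite extensions need further conditions on $L$, and we make no claim about Hilbert's tenth problem here.
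\end{rem}

\begin{rem}
The variety $A$ comes from a self-dual Hecke character $\psi$ of a biquadratic CM field, with root number $-1$.
We twist $\psi$ by an anticyclotomic character $\theta$ of order dividing $p$.
Rational points are then supplied by a theorem of Burungale--Disegni \cite{BD20}.
The twist leaves the residual Selmer groups unchanged, but it can move their presentations to first order in any self-dual direction.
We choose a direction for which a certain determinant is non-zero at all the relevant characters at once.

Several ingredients have precedents.
Twisting at primes without local cohomology is used by Mazur--Rubin \cite{MR18}, and skew-Hermitian presentations of Selmer modules appear in \cite{MR05}.
Our pairing at inert primes is that of Howard \cite{How04}, and ultrafilters on auxiliary primes are used by Sweeting \cite{Swe}.
Formula \eqref{eq:var} is a relative of the formulas of Smith \cite{Smi} for the variation of Cassels--Tate pairings.
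Lemma \ref{lem:digit} is in the spirit of Monsky \cite{Mon81}.
\end{rem}

\subsection{Organization of this paper}

The Hecke character is constructed in \S \ref{sec:prelim}.
Its Selmer groups, and their behavior under twisting, are the subject of \S \ref{sec:Sel}.
Theorem \ref{thm:main_A} is deduced in \S \ref{sec:main}, and \S \ref{sec:eg} lists some fields to which it applies.

\section{Preliminaries}\label{sec:prelim}

We choose a CM field in \S \ref{ss:field}, recall the result on rational points in \S \ref{ss:points}, and construct the Hecke character in \S \ref{ss:char}.

Enlarging $F$ only enlarges $\wtil{F}$.
So we assume until the end of \S \ref{sec:main} that $F/\Q$ is Galois and $\mu_p \subset F$.
Put
\[
\cG = \Gal(\wtil{F}/\Q), \qquad \Gamma = \Gal(\wtil{F}/F) \simeq \Z_p^d.
\]
We fix embeddings of $\ol{\Q}$ into $\C$ and $\ol{\Q}_p$, and an isomorphism of groups $\mu_{p^\infty} \simeq \Q_p/\Z_p$.
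Let $c \in G_\Q$ be the complex conjugation and $\eps$ the $p$-adic cyclotomic character.
We write $g^c = cgc$, and $f^c(g) = f(g^c)$ for a character or a cocycle $f$.

\subsection{An auxiliary CM field}\label{ss:field}

\begin{lem}\label{lem:quad}
There are infinitely many imaginary quadratic fields in which $2$ ramifies, $p$ splits, and the class number is prime to $p$.
\end{lem}

\begin{proof}
Let $H$ denote the Hurwitz class number.
Put $g = \sum 2H(4n) q^n$, where $n$ runs over the positive integers with $n \equiv 1, 2 \pmod 4$ and $\left(\frac{-n}{p}\right) = 1$.
For such $n$, the number of representations of $n$ as a sum of three squares is $12H(4n)$.
Hence $g$ is a modular form of weight $3/2$ on some $\Gamma_1(N)$, with integer coefficients.
Write $n = n_0 s^2$ with $n_0$ square-free.
Then $-4n_0$ is a fundamental discriminant, and $H(4n)/H(4n_0)$ is an integer.
This integer is divisible by $\ell + 1 - \left(\frac{-n_0}{\ell}\right)$ if the prime $\ell$ divides $s$ exactly once.

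Take $n = p-1$ or $n = p-4$ according as $p \equiv 3$ or $1 \pmod 4$.
Counting reduced forms shows that the class number of $\Q(\sqrt{-n_0})$ is at most $n_0 < p$.
Thus $g$ is non-constant modulo $p$.
By Bella\"iche--Green--Soundararajan \cite{BGS18}, such a form of half-integral weight has $\gg \sqrt{X}/\log\log X$ coefficients of index at most $X$ that are non-zero modulo $p$.

For a fixed $n_0$, the coefficient of index $n_0 s^2$ vanishes modulo $p$ as soon as $s$ is exactly divisible by an inert prime $\ell \equiv -2 \pmod p$.
These primes have positive density.
By the sieve, $n_0$ therefore accounts for only $O(\sqrt{X}/(\log X)^\delta)$ non-zero coefficients, with $\delta > 0$.
So infinitely many $n_0$ occur, and they satisfy $p \nmid 2H(4n_0)$.
\end{proof}

Choose two such fields $K \not\subset F$ and $K' \not\subset FK$.
Put $E = KK'$ and let $E^+$ be its real quadratic subfield.
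Then $p$ splits completely in $E$ and does not divide its class number.
Moreover, $E/E^+$ is ramified above $2$.

Fix a prime $\fp \mid p$ of $K$ and a prime $\fP \mid \fp$ of $E$, and let $\wp$ be the prime of $E^+$ below $\fP$.
Let $E_\infty/E$ be the anticyclotomic $\Z_p$-extension unramified outside $\wp$.
We write $E_n$ for its layers and put $\Gamma' = \Gal(E_\infty/E)$.

The natural map
\[
G_E \to \Gamma' \times \cG, \qquad g \mapsto [g]
\]
is surjective.
Indeed, $[FE:F] = 4$ and $p$ is odd, so $\Gal(E\wtil{F}/E^+) = \cG \times \Gal(E/E^+)$.
The second factor is central, whereas any lift of its generator acts on $\Gal(E_1/E)$ by inversion.
Hence $E_1 \not\subset E\wtil{F}$.

\subsection{Self-dual characters and rational points}\label{ss:points}

Let $\Sigma$ be a set of primes of $E$ that contains exactly one prime above each $p$-adic prime of $E^+$.
We write $\Sigma^c$ for the conjugate set.

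\begin{defn}
A continuous character $\psi: G_E \to \ol{\Q}_p^\times$ is \emph{of type $\Sigma$} if, on an open subgroup of the inertia group at $v$, it equals $\eps$ for $v \in \Sigma$ and $1$ for $v \in \Sigma^c$.
It is \emph{self-dual} if $\psi \circ \ver = \eps \eta_{E/E^+}$.
Here $\ver$ is the transfer from $G_{E^+}$, and $\eta_{E/E^+}$ is the quadratic character of $E/E^+$.
\end{defn}

A self-dual character satisfies $\psi \psi^c = \eps$.
A character of type $\Sigma$ corresponds to an algebraic Hecke character whose infinity type is a CM type.
By the theory of complex multiplication, there are an abelian variety $A_\psi$ over $E$, with complex multiplication by a field $M$, and an embedding $\iota: M \to \ol{\Q}_p$ such that $\psi$ is the $\iota$-component of the $p$-adic Tate module of $A_\psi$.
Since $p$ splits completely in $E$, the reduction of $A_\psi$ above $p$ is potentially ordinary.
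For self-dual $\psi$, let $w(\psi) = \pm 1$ be the root number.

\begin{thm}[Burungale--Disegni \cite{BD20}]\label{thm:BD}
If $\psi$ is self-dual of type $\Sigma$ and $w(\psi) = -1$, then the rank of $A_\psi(E_n)$ is unbounded.
\end{thm}

\begin{proof}
The main theorem of \cite{BD20} applies to a self-dual CM abelian variety of root number $-1$ with potentially ordinary reduction above $p$, when $E/E^+$ is ramified and $p \nmid 2 D_{E^+} h_E^-$.
Here $D_{E^+}$ is the discriminant and $h_E^-$ is the relative class number.
Our field $E$ satisfies these conditions.
The theorem asserts that the $p$-adic height pairing on the $\chi$-part of $A_\psi(E_\infty)$ is non-trivial for all but finitely many finite order characters $\chi$ of $\Gamma'$.
In particular, these $\chi$-parts are non-zero.
\end{proof}

We compute root numbers with an additive character of $\mathbb{A}_E/E$ that is trivial on $\mathbb{A}_{E^+}$.
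Then $w(\psi)$ is a product of local signs over the places of $E^+$, and the sign at a split place is $1$ (see \cite[\S 5]{GGP12}).
A character $\omega$ with pro-$p$ image and $\omega^c = \omega^{-1}$ satisfies $\omega \circ \ver = 1$.
Such a character is therefore locally trivial at every finite non-split place where it is unramified.

\subsection{The choice of a character}\label{ss:char}

Let $\Sigma_1$ be the set of primes of $E$ above $\fp$, and let $\Sigma_2$ be obtained from it by replacing $\fP$ with $\fP^c$.
Let $\eta_K$ and $\eta_+$ be the quadratic characters of $G_\Q$ attached to $K$ and $E^+$.
A bar over a character denotes its reduction.

\begin{prop}\label{prop:char}
There exist the ring of integers $\cO \supset \mu_p$ of a finite extension of $\Q_p$, with residue field $k$, a self-dual character $\psi: G_E \to \cO^\times$ of type $\Sigma \in \{\Sigma_1, \Sigma_2\}$, and a finite set $S \ni p$ of prime numbers with the following properties.
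\begin{itemize}
\item[(a)]
We have $w(\psi) = -1$.
\item[(b)]
The character $\ol{\psi}$ extends to a character $\ol{\kappa}: G_K \to k^\times$ with $\ol{\kappa}\, \ol{\kappa}^c = \ol{\eps} \eta_+$.
\item[(c)]
The field $FE$ and the characters $\psi$, $\ol{\kappa}$ are unramified outside $S$, and the $S$-class group of $E$ is trivial.
Moreover, $\ol{\psi}$ is non-trivial on the decomposition group of every prime of $FE$ above $S$.
\item[(d)]
There is $g_0 \in \Gal(\ol{\Q}/\wtil{F}E_\infty)$ such that $a = \ol{\psi}(g_0)$ generates $k$ over $\F_p$ and is not conjugate to $a^{-1}$ over $\F_p$.
\item[(e)]
The character $\psi$ is ramified above two prime numbers that are unramified in $FE$.
\end{itemize}
\end{prop}

\begin{proof}
The character $\eta_K \eta_+$ of $\mathbb{A}_\Q^\times$ is odd.
Together with $z \mapsto z/|z|$ on $\C^\times$, it defines a character of a closed subgroup of the id\`ele class group of $K$.
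We extend it to the whole group and multiply by a half-integral power of the norm.
After conjugating if necessary, we obtain a $p$-adic character $\kappa$ of $G_K$ such that
\[
\kappa \circ \ver = \eps \eta_K \eta_+
\]
and $\kappa|_{G_E}$ is self-dual of type $\Sigma_1$.
These properties persist when $\kappa$ is multiplied by a finite order character of the anticyclotomic $\Z_\ell$-extension of $K$, for any prime $\ell$.
We do this twice.

Let $S_0 \not\ni p$ be a finite set that contains the other primes ramified for $FE$ or $\kappa$, and such that the $S_0$-class group of $E$ is trivial.
For each $\ell \in S_0$, we twist $\kappa$ by a character of large $\ell$-power order.
In the anticyclotomic $\Z_\ell$-extension, the primes above $\ell$ and the split primes have infinite decomposition groups.
So $\ol{\kappa}$ becomes non-trivial on the decomposition groups of $FE$ above $S_0 \cup \{p\}$.

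Choose a character $\omega$ of $\Gamma'$ that equals $\eps^{-1}$ on an open subgroup of the inertia group at $\fP$.
Let $\cO_1 \supset \mu_p$ contain the values of $\kappa$ and $\omega$, and let $k_1$ be its residue field.
By Zsigmondy's theorem there are distinct primes $\ell', \ell'' \notin S_0$, not dividing $2p[F:\Q] \cdot \# k_1^\times$, such that $k_1 \subset \F_p(\mu_{\ell'})$ and $p$ has odd order modulo $\ell''$.
We twist $\kappa$ by a character of order $m = (\ell'\ell'')^j$, with $j$ so large that it is ramified at all primes above $\ell'\ell''$.
Put $\cO = \cO_1[\mu_m]$ and $S = S_0 \cup \{p, \ell', \ell''\}$.
Then $k = \F_p(\mu_m)$.

Take an element of $G_{FE}$ at which the last twisting character has order $m$, and let $g_0$ be its $\{\ell', \ell''\}$-primary part.
It is trivial on the pro-$p$ extension $\wtil{F}E_\infty/FE$, and $\ol{\kappa}(g_0)$ has order $m$.
Since $-1$ is not a power of $p$ modulo $\ell''$, we get (d).

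Both $\psi_1 = \kappa|_{G_E}$ and $\psi_2 = \psi_1 \omega$ now satisfy (b)--(e), and $\psi_i$ is self-dual of type $\Sigma_i$.
Their local signs agree at all places except one infinite place.
There the unitary local components are $z/|z|$ and its inverse, and the product of the two signs is the value of $z/|z|$ at $-1$.
Hence $w(\psi_1) = -w(\psi_2)$, and one of the two characters satisfies (a).
\end{proof}

We fix these data, and use the letter $S$ also for the set of primes of $E$ above $S$.
Let $\varpi$ be a uniformizer of $\cO$.
Fix a generator $\zeta$ of $\mu_p \subset \cO$ and put $\pi = \zeta - 1$.

\section{Variation of Selmer groups}\label{sec:Sel}

After defining the Selmer groups in \S \ref{ss:Sel}, we express them as intersections of two submodules in \S \ref{ss:Lag}.
The effect of twisting on these submodules is determined in \S \ref{ss:twist}.

\subsection{Selmer groups}\label{ss:Sel}

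Put
\[
\Lambda = \cO[[\Gamma' \times \cG]] \supset R = \cO[[\Gamma' \times \Gamma]].
\]
Let $*$ be the $\cO$-linear anti-involution of $\Lambda$ that inverts the elements of $\cG$ and fixes those of $\Gamma'$.
On matrices, $*$ includes transposition.
A \emph{finite module} means a finite discrete left $\Lambda$-module.
For such $N$, we put $N^\dagger = \Hom(N, \Q_p/\Z_p)$ with $(\lambda f)(x) = f(\lambda^* x)$.
For column vectors $x \in N^n$ and $y \in (N^\dagger)^n$, we write $y^* x = \sum_i y_i(x_i)$.

\begin{defn}
A prime $\fr \notin S$ of $E$ is \emph{admissible} if it is split over $E^+$, it splits completely in $FE$, and $\ol{\psi}$ is non-trivial on its Frobenius.
Let $\Theta$ be the group of characters $G_E \to \mu_p \subset \cO^\times$ that are ramified only at admissible primes and are trivial on the decomposition groups at $S$.
\end{defn}

Since $\ol{\psi}\,\ol{\psi}^c$ is trivial on $G_{FE}$, the group $\Theta$ is stable under $\theta \mapsto \theta^* = (\theta^c)^{-1}$.
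For $\theta \in \Theta$, let $N_\theta$ be $N$ with $g \in G_E$ acting as $\psi(g)\theta(g)[g]$.
Define
\[
\langle x, f \rangle = f(cx), \qquad x \in N_\theta, \quad f \in N^\dagger_{\theta^*},
\]
where $c$ acts through its image in $\cG$.
As $[g^c]^* c [g] = c$, we have $\langle gx, g^c f \rangle = \eps(g) \langle x, f \rangle$.
Consequently, $y \mapsto y^c$ identifies $H^1(E, N^\dagger_{\theta^*})$ with the cohomology of the Cartier dual of $N_\theta$.

On a simple subquotient of $N_\theta$, the group $G_{FE}$ acts through $\ol{\psi}$.
Proposition \ref{prop:char}(c) and local duality then give
\begin{equation}\label{eq:van}
H^0(E_v, N_\theta) = H^2(E_v, N_\theta) = 0 \qquad \text{if $v \in S$ or $v$ is admissible.}
\end{equation}
For such $v$, the group $H^1(E_v, N_\theta)$ vanishes if $v \nmid p$, and has order $\# N$ if $v \mid p$.

\begin{defn}
Let $Q$ be a finite set of primes of $E$ that lie outside $S$ and are inert over $E^+$.
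Let $\Sel^Q(N_\theta) \subset H^1(E, N_\theta)$ consist of the classes that are unramified outside $S \cup Q$ and trivial at $\Sigma^c$.
We put $\Sel = \Sel^{\emptyset}$, and write $\Sel_Q$ for its subgroup of classes that are trivial at $Q$.
\end{defn}

By \eqref{eq:van}, these functors of $N$ are left exact, provided that the decomposition groups at $Q$ act trivially.

Put $G_0 = \Gal(\ol{\Q}/E^{\mathrm{ab}}\wtil{F})$.
It is normal in $G_\Q$ and acts trivially on every $N_\theta$.

\begin{lem}\label{lem:indep}
Let $N$, $N'$ be finite modules killed by $\varpi$, and let $x \in H^1(E, N_1)$ and $y \in H^1(E, N'_1)$.
\begin{itemize}
\item[(1)]
The image $x(G_0)$ is a $\Lambda$-submodule of $N$.
It is zero only if $x = 0$.
\item[(2)]
The image of $(x, y^c): G_0 \to N \times N'$ is $x(G_0) \times y^c(G_0)$.
\end{itemize}
\end{lem}

\begin{proof}
The element $g_0$ is central in $G_E/G_0$ and acts on $N$ as $a \neq 1$.
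Hence $H^1(G_E/G_0, N_1) = 0$.
The group $x(G_0)$ is stable under $G_E$.
So it is stable under $k = \F_p(a)$, and then under all $[g]$.
This proves (1).
The image in (2) is stable under $(a, a^{-1})$, and the minimal polynomials of $a$ and $a^{-1}$ over $\F_p$ are coprime.
\end{proof}

The next lemma is the reason for condition (b), and for working with a quartic field.

\begin{lem}\label{lem:parity}
Let $N$ be an even-dimensional representation of $\cG$ over a finite extension of $k$, with an invariant non-degenerate symmetric form.
Let $\Gamma'$ act trivially on $N$.
Then $\dim \Sel(N_1)$ is even.
\end{lem}

\begin{proof}
Write $\Sel^{(i)}$ for the Selmer group of the Galois module $N_1$ defined by means of $\Sigma_i$.
By Shapiro's lemma, $\Sel^{(1)}$ is the direct sum of the Selmer groups over $K$ of $\ol{\kappa} \otimes N$ and $\ol{\kappa}\eta_+ \otimes N$, with no condition at $\fp$ and the zero condition at $\fp^c$.
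By Proposition \ref{prop:char}(b), conjugation by $c$ identifies the second summand with the dual Selmer group of the first.
In the Greenberg--Wiles formula \cite[Theorem (8.7.9)]{NSW08}, the terms at $\fp$ and at infinity cancel, and the other terms are trivial.
So the two summands have equal dimension, and $\dim \Sel^{(1)}$ is even.

On $W = H^1(E_{\fP}, N_1) \oplus H^1(E_{\fP^c}, N_1)$, consider the perfect pairing $\sum_{v \mid \wp} \inv_v(x \cup y^c)$.
It is symmetric: the form $\langle\, , \rangle$ is symmetric, and the sign from interchanging two $1$-cocycles cancels the sign from the action of $c$ on $\mu_p$.
The two summands of $W$ are Lagrangian, of dimension $\dim N$.
By Poitou--Tate duality, the image $W_0$ of the Selmer group with no condition above $\wp$ is also Lagrangian.
For three Lagrangians in a quadratic space of dimension $2m$, the dimensions of the pairwise intersections add up to $m$ modulo $2$ (cf.~\cite[\S 2]{KMR13}).
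The images of $\Sel^{(1)}$ and $\Sel^{(2)}$ in $W$ are the intersections of $W_0$ with the two summands, and the kernels coincide.
Therefore $\dim \Sel^{(2)} \equiv \dim \Sel^{(1)} + \dim N \equiv 0 \pmod 2$.
\end{proof}

\subsection{Presentations}\label{ss:Lag}

We regard $\cH = \Lambda^n \oplus \Lambda^n$ as a right $\Lambda$-module, with the unimodular Hermitian form
\[
h((u, v), (u', v')) = u'^* c v + v'^* c u.
\]
The same formula pairs $\cH \otimes_\Lambda N$ with $\cH \otimes_\Lambda N^\dagger$.
Put $\cU = \Lambda^n \oplus 0$.

\begin{prop}\label{prop:Lag}
There are an integer $n \geq 1$ and, for each $\theta \in \Theta$, a free direct summand $\cL_\theta \subset \cH$ of rank $n$ with the following properties.
\begin{itemize}
\item[(1)]
Given finitely many $\theta$ and $N$, there is a set $Q$ of $n$ inert primes whose decomposition groups lie in the kernel of each $\theta$ and act trivially on each $N_\theta$.
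Evaluation at suitable elements of these groups, independent of $\theta$ and $N$, identifies $\bigoplus_{\fq \in Q} H^1(E_\fq, N_\theta)$ with $\cH \otimes N$.
It induces isomorphisms
\[
\Sel^Q(N_\theta) \simeq \cL_\theta \otimes N, \qquad
\Sel(N_\theta) \simeq (\cL_\theta \otimes N) \cap (\cU \otimes N),
\]
and it transforms $\sum_{\fq \in Q} \inv_\fq(x \cup y^c)$ into $h(x, y)$.
\item[(2)]
We have $h(\cL_\theta, \cL_{\theta^*}) = 0$ and $\cL_\theta + \pi\cH = \cL_1 + \pi\cH$.
\end{itemize}
\end{prop}

\begin{proof}
There are finitely many simple modules $N$, and each $\Sel(N_1)$ is finite.
For $\sigma \in G_0$ and $x \in \Sel(N_1)$, we have $x((c\sigma)^2) = x^c(\sigma) + x(\sigma)$.
By Lemma \ref{lem:indep}, we can choose $\sigma_1, \dots, \sigma_n \in G_0$ such that each non-zero $x$, for each simple $N$, is non-zero at some $(c\sigma_i)^2$.

Let $\fm$ be the maximal ideal of $R$, and put $\Lambda_j = \Lambda/\fm^j\Lambda$.
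Choose an increasing sequence of finite Galois extensions $M_j/\Q$ with union $\ol{\Q}$.
We require that $M_j$ contain $E(\mu_{p^j})$, and that the action on $(\Lambda_j)_1$ and the above cocycles factor through $\Gal(M_j/E)$.
For each $j$, choose $n$ distinct primes of $E^+$, outside $S$ and unramified in $M_j$, with Frobenius elements $\phi_i$ that agree with $c\sigma_i$ on $M_j$.
They are inert in $E$, and they form our set $Q = \{\fq_1, \dots, \fq_n\}$ at level $j$.

Let $N$ be a finite $\Lambda_j$-module, and suppose that $\theta$ factors through $\Gal(M_j/E)$.
As $(c\sigma_i)^2 \in G_0$, the decomposition group at $\fq_i$ is killed by $\theta$ and acts trivially on $N_\theta$.
If $\tau_i$ is a generator of tame inertia, then $x \mapsto (x(\phi_i^2), x(\tau_i))$ identifies $H^1(E_{\fq_i}, N_\theta)$ with $N^2$.
Since $c\phi_i$ acts trivially on our modules and $\eps(\phi_i) \equiv -1 \pmod{p^j}$, a global class $y$ satisfies
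\[
y^c(\phi_i^2) = y(\phi_i^2), \qquad y^c(\tau_i) = -y(\tau_i).
\]
The cup product on $H^1(E_{\fq_i}, \Z/p^j\Z)$ is alternating and perfect.
After rescaling $\tau_i$, we thus obtain the formula for the pairing.

By the choice of the $\sigma_i$, we have $\Sel_Q(N_\theta) = 0$ for simple $N$, hence for all $N$.
Therefore $\Sel^Q(N_\theta)$ injects into $\cH \otimes N$.
Its dual Selmer group is $\Sel_Q(N^\dagger_{\theta^*}) = 0$, so the Greenberg--Wiles formula gives
\[
\# \Sel^Q(N_\theta) = (\# N)^n.
\]
The left exact functor $N \mapsto \Sel^Q(N_\theta)$ is thus exact.
Hence it equals $\cL_{\theta, j} \otimes_{\Lambda_j} N$, where $\cL_{\theta, j} = \Sel^Q((\Lambda_j)_\theta) \subset \Lambda_j^{2n}$.
The injectivity for all $N$ shows that $\cL_{\theta, j}$ is a direct summand.
The formula for the order, applied to the simple modules, shows that it is free of rank $n$.

At level $j$, the first claim in (2) is the reciprocity law.
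The second holds because $N_\theta = N_1$ when $\pi N = 0$.
Finally, fix a non-principal ultrafilter on the indices $j$.
Each $\Lambda_i^{2n}$ has finitely many submodules, so the image of $\cL_{\theta, j}$ in it is constant for $j$ in a member of the ultrafilter.
Let $\cL_\theta$ be the inverse limit of these constant values.
Then (2) holds, and (1) holds for the set $Q$ at a suitable level.
\end{proof}

Since $2$ is invertible, the isotropic summand $\cL_1$ has an isotropic complement $\cL'$.
From now on we use dual bases of $\cL_1$ and $\cL'$ as coordinates on $\cH$, so that
\[
h((x, x'), (y, y')) = y^* x' + y'^* x.
\]
The projection $\cH \to \cH/\cU = \Lambda^n$ takes the form $(x, x') \mapsto Px + P'x'$ with $P, P' \in M_n(\Lambda)$.
By Proposition \ref{prop:Lag}(2), there are matrices $B_\theta \in M_n(\Lambda)$ such that
\begin{equation}\label{eq:graph}
\cL_\theta = \{(x, \pi B_\theta x) \mid x \in \Lambda^n\}, \qquad B_{\theta^*} = -B_\theta^*.
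\end{equation}
Thus $\Sel(N_\theta)$ is the kernel of $P + \pi P' B_\theta$ on $N^n$.

\subsection{Twisting}\label{ss:twist}

Let $I$ be an open two-sided ideal of $\Lambda$ that contains $\varpi$ and is stable under $*$.
Put
\[
\cT_I = M_n(\Lambda) \big/ \bigl( M_n(\Lambda) P + P^* M_n(\Lambda) + M_n(I) \bigr).
\]

\begin{prop}\label{prop:twist}
The map $\Theta \to \cT_I$, $\theta \mapsto B_\theta$, is a surjective homomorphism.
\end{prop}

\begin{proof}
Let $t: \cT_I \to \F_p \subset \Q_p/\Z_p$ be a homomorphism.
It suffices to show that $t(B_\theta)$ is additive in $\theta$, and that it vanishes for all $\theta$ only if $t = 0$.

We first attach Selmer classes to $t$.
Let $N$ be the module of row vectors of length $n$ over $\Lambda/I$, modulo the rows of $P$.
Let $x \in N^n$ be the vector whose entries are the classes of the standard basis.
Define $y \in (N^\dagger)^n$ by $y_i(v) = t(e_i v)$, where $e_i$ is the $i$-th standard column vector.
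Then
\[
Px = 0, \qquad Py = 0, \qquad t(B) = y^* B x \quad (B \in M_n(\Lambda)).
\]
So $x$ and $y$ give classes in $\Sel(N_1)$ and $\Sel(N_1^\dagger)$.
These groups are finite, so the classes are independent of $Q$ for the levels in a member of the ultrafilter, and we use only such levels.
We fix representing cocycles, denoted by the same letters.
The class of $x \cup y^c$ in $H^2(G_{E,S}, \mu_p)$ is locally trivial at $S$.
As the $S$-class group is trivial, we can fix a cochain $\beta \in C^1(G_{E,S}, \mu_p)$ with $d\beta = x \cup y^c$.

For an admissible prime $\fr$, there is a unique $u \in N$ with $x = du$ on the decomposition group.
Then $f_\fr = u \cup y^c - \beta$ is an unramified homomorphism on that group.
Its value at a Frobenius element $g$ is
\begin{equation}\label{eq:f}
\langle (g-1)^{-1} x(g), y^c(g) \rangle - \beta(g).
\end{equation}
Write $\theta = \zeta^{\vartheta}$ with $\vartheta: G_E \to \F_p$.
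We claim that
\begin{equation}\label{eq:var}
t(B_\theta) = - \sum_{\fr} \inv_\fr(\vartheta \cup f_\fr).
\end{equation}
The sum is over the admissible primes, and only those ramified for $\theta$ contribute.

Since $\pi\varpi$ divides $p$, we can form the finite module $\wtil{N} = N \otimes_k \cO/\pi\varpi$.
Choose $Q$ as in Proposition \ref{prop:Lag}(1).
Let $x_\theta$ and $x_1$ be cocycles for the elements of $\Sel^Q(\wtil{N}_\theta)$ and $\Sel^Q(\wtil{N}_1)$ with coordinates $(x \otimes 1, \pi B_\theta (x \otimes 1))$ and $(x \otimes 1, 0)$.
After adding coboundaries, we may assume that $x_1$ lifts $x$ and that $x_\theta - x_1 = \pi z$ for a cochain $z$ with values in $N$.
As $\theta = 1 + \pi\vartheta$ on $\wtil{N}$, we have $dz = -\vartheta \cup x$.
Therefore
\[
z \cup y^c - \vartheta \cup \beta
\]
is a $2$-cocycle with values in $\mu_p$.
Its local invariants are as follows.
\begin{itemize}
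\item
At $v \in S$, we have $\vartheta = 0$, so $z$ is a local cocycle.
If $v \notin \Sigma^c$, then $y^c$ is locally trivial.
If $v \in \Sigma^c$, then $\pi z$ is locally trivial in $\wtil{N}$, and so is $z$ in $N$ by \eqref{eq:van}.
The invariant is $0$.
\item
At $Q$, we have $\vartheta = 0$, and $z$ has coordinates $(0, B_\theta x)$.
The invariants add up to $y^* B_\theta x = t(B_\theta)$.
\item
At an admissible $\fr$, the cochain $z - \vartheta \cup u$ is a cocycle, hence a coboundary.
The invariant is $\inv_\fr(\vartheta \cup f_\fr)$.
\end{itemize}
At the other primes everything is unramified.
The reciprocity law now gives \eqref{eq:var}, and with it the additivity.

Suppose that $t(B_\theta) = 0$ for all $\theta$.
Let $\sigma, \tau \in G_0$ and put $\gamma = \sigma\tau\sigma^{-1}\tau^{-1}$.
Let $g$ be either $g_0$ or $\gamma g_0$.
Both are trivial on the field $E'$ obtained from $E(\mu_p)$ by adjoining the $p$-th roots of the $S$-units of $E$, because $g_0$ has order prime to $p$ and $E'/E(\mu_p)$ is an abelian $p$-extension.
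By Chebotarev's theorem, there is an admissible prime $\fr$ that splits completely in $E'$ and for which the value of $f_\fr$ at Frobenius is \eqref{eq:f}.
By class field theory, the group $(\cO_E/\fr)^\times / \cO_{E,S}^\times$ provides a character $\theta \in \Theta$ that is ramified exactly at $\fr$.
Then \eqref{eq:var} forces $f_\fr = 0$.
So \eqref{eq:f} vanishes for both choices of $g$.

We have $x(\gamma) = 0$, $y^c(\gamma) = 0$, and $\beta(\gamma g_0) = \beta(\gamma) + \beta(g_0)$.
Subtracting the two equations gives
\[
0 = \beta(\gamma) = \langle x(\tau), y^c(\sigma) \rangle - \langle x(\sigma), y^c(\tau) \rangle.
\]
By Lemma \ref{lem:indep}(2), the groups $x(G_0)$ and $y^c(G_0)$ are orthogonal.
By Lemma \ref{lem:indep}(1), the class $x$ becomes zero in the cohomology of $N/x(G_0)$.
Hence the entries of the vector $x$ lie in $x(G_0)$.
They generate $N$, so $x(G_0) = N$.
It follows that $y^c(G_0) = 0$, whence $y = 0$ and $t = 0$.
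\end{proof}

\section{Rank stability}\label{sec:main}

We prove an estimate for power series in \S \ref{ss:digit} and use it in \S \ref{ss:matrix} to select a matrix.
This matrix is realized by a twist in \S \ref{ss:pf}.

\subsection{Power series at roots of unity}\label{ss:digit}

Let $e$ be the absolute ramification index of $\cO$, and let $\varphi$ be Euler's function.
For $f \in \cO[[\Z_p^r]]$ and a character $\xi$ of $\Z_p^r$ of order $p^s$, put
\[
\nu_\xi(f) = e\,\varphi(p^s) \ord_p f(\xi) \in \Z_{\geq 0} \cup \{\infty\}.
\]

\begin{lem}\label{lem:digit}
For a fixed $f$, the sum of the digits of $\nu_\xi(f)$ in base $p$ is bounded as $\xi$ runs over the finite order characters with $f(\xi) \neq 0$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r = 0$ being trivial.
Suppose that the digit sums tend to infinity along a sequence of characters $\xi$.
Their orders $p^s$ then tend to infinity.
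Each $\xi$ is obtained from a surjection $\Z_p^r \to \Z_p$, and by compactness we may assume that these surjections converge.
Choose a basis $\gamma_1, \dots, \gamma_r$ such that the limit kills $\gamma_2, \dots, \gamma_r$.
Let $\xi'$ be the restriction of $\xi$ to the span of $\gamma_2, \dots, \gamma_r$, and let $p^{s'}$ be its order.
Then $s - s' \to \infty$, and eventually $\xi(\gamma_1)$ has order $p^s$.

Write $f = \sum_m f_m (\gamma_1 - 1)^m$ with $f_m \in \cO[[\Z_p^{r-1}]]$.
The ideal generated by all $f_m$ is generated by $f_0, \dots, f_{m_0}$ for some $m_0$.
So the least index $m$ at which $\nu_{\xi'}(f_m)$ is minimal satisfies $m \leq m_0$.
Once $\varphi(p^s)/\varphi(p^{s'}) > e m_0$, the term with this index has strictly smaller valuation than all the others.
Hence
\[
\nu_\xi(f) = em + \frac{\varphi(p^s)}{\varphi(p^{s'})}\, \nu_{\xi'}(f_m).
\]
The fraction has digit sum $1$ or $p-1$.
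By the induction hypothesis for $f_0, \dots, f_{m_0}$, the right hand side has bounded digit sum, a contradiction.
\end{proof}

\subsection{A non-degenerate matrix}\label{ss:matrix}

Conjugation by $\cG$ and the involution $*$ generate a finite group $D$ of automorphisms of $\Gamma' \times \Gamma$.
The ring $R_0 = R^D$ is local, Noetherian, and central in $\Lambda$, and $\Lambda$ is finite over it.
Let $\fm_0$ be its maximal ideal.
Put
\[
\cB = \{B \in M_n(\Lambda) \mid B^* = -B\},
\]
and choose generators $B^{(1)}, \dots, B^{(m)}$ of $\cB$ over $R_0$.
Matrices over $\Lambda$ act on the free right $R$-module $\Lambda^n$, so we can define
\[
\Phi(b_1, \dots, b_m) = {\det}_R \Bigl( P + \pi P' \sum_i b_i B^{(i)} \Bigr) \in R[b_1, \dots, b_m].
\]
For a finite order character $\xi$ of $\Gamma' \times \Gamma$, put $V_\xi = \Lambda \otimes_{R, \xi} \ol{\Q}_p$.
Applying $\xi$ to the coefficients of $\Phi$, we obtain the determinant $\Phi_\xi$ of the same matrix on $V_\xi^n$.

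\begin{lem}\label{lem:poly}
If $\xi$ is non-trivial on $\Gamma$, then the polynomial $\Phi_\xi$ is non-zero.
\end{lem}

\begin{proof}
The polynomial $\Phi_\xi$ is a product of factors indexed by the irreducible constituents $\rho$ of $V_\xi$.
For each $\rho$, we need $B$ in the $\ol{\Q}_p$-span of the image of $\cB$ in $\End(\rho^n)$ such that the graph of $\pi B$ is complementary to $\cU \otimes \rho$.

Suppose that $\rho$ is not self-dual as a representation of $\cG$.
Then $*$ carries the simple factor $\End(\rho)$ of a suitable finite group algebra to a different factor.
So $B$ is arbitrary, and the graphs are dense in the Grassmannian.

Suppose that $\rho$ is self-dual.
Then $h$ induces on $\cH \otimes \rho$ a form of the same symmetry as the form on $\rho$.
The graphs are exactly the Lagrangians complementary to $\cL' \otimes \rho$.
They are dense in the component of the Lagrangian Grassmannian that contains $\cL_1 \otimes \rho$.
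In the symplectic case there is only one component, and we are done.
In the orthogonal case it remains to check that $(\cL_1 \otimes \rho) \cap (\cU \otimes \rho)$ has even dimension.

The characters of $\Gamma$ in $\rho$ are non-trivial and of odd order, and they are paired with their inverses.
Hence $\dim \rho$ is even.
Over a finite extension of $\cO$ with uniformizer $\varpi'$, take a stable lattice $N_0$ in $\rho$ whose dual lattice satisfies $\varpi' N_0^\vee \subset N_0 \subset N_0^\vee$.
After adjoining $\sqrt{\varpi'}$, the lattice $N = N_0 + \sqrt{\varpi'} N_0^\vee$ is stable and self-dual.
As $p$ is odd, the intersection of the Lagrangian summands $\cL_1 \otimes N$ and $\cU \otimes N$ has dimensions of the same parity in the generic and the special fiber.
In the special fiber it is the Selmer group of the reduction of $N$.
Its dimension is even by Lemma \ref{lem:parity}.
\end{proof}

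The point of the next proposition is that one congruence condition controls infinitely many characters.

\begin{prop}\label{prop:open}
There are $B^0 \in \cB$, an ideal $I$ as in \S \ref{ss:twist}, and an integer $s_0$ with the following property.
Let $B \in \cB$ be congruent to $B^0$ modulo $I$, and let $\xi$ have order at least $p^{s_0}$ and be non-trivial on $\Gamma$.
Then $P + \pi P' B$ is invertible on $V_\xi^n$.
\end{prop}

\begin{proof}
Write $R = \cO[[T_0, \dots, T_d]]$, where the $1 + T_i$ form a basis of $\Gamma' \times \Gamma$.
Lift the norm form of $\F_{p^{d+1}}/\F_p$ to a form $q(T_0, \dots, T_d)$ with integer coefficients.
It has no non-trivial zero modulo $p$, so $\nu_\xi(q) = e(d+1)$ for every $\xi \neq 1$.
Put $\alpha = \prod_{\delta \in D} \delta(q) \in R_0$.
Then $\nu_\xi(\alpha)$ is a positive integer $\nu_0$ independent of $\xi \neq 1$.

Write $\Phi = \sum_J f_J b^J$ in multi-index notation, and fix an integer $w > \deg \Phi$.
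The weights $\|J\| = \sum_i J_i w^i$ of the monomials of $\Phi$ are distinct.
By Lemma \ref{lem:digit}, there is a constant $C$ such that each finite $\nu_\xi(f_J)$ is a sum of at most $C$ powers of $p$.
Let $\mathcal{N}$ be the set of differences of two such sums.
It meets at most $(j+1)^{2C}$ residue classes modulo $p^j$, so it has density zero.
We can therefore choose an integer $r \geq 1$ such that
\begin{equation}\label{eq:avoid}
r \nu_0 (\|J\| - \|J'\|) \notin \mathcal{N}
\end{equation}
for any two distinct monomials $b^J$, $b^{J'}$ of $\Phi$.

Choose $l$ and $s_0$ such that $l$ and $\varphi(p^{s_0})$ both exceed $r \nu_0 w^m$, and put
\[
B^0 = \sum_i \alpha^{r w^i} B^{(i)}, \qquad I = \varpi\Lambda + \fm_0^l \Lambda.
\]
Let $B$ and $\xi$ be as in the statement.
Since $\cB$ is a direct summand of $M_n(\Lambda)$ over $R_0$, we have $B = \sum_i b_i B^{(i)}$ with $b_i \in \alpha^{r w^i} + \varpi R_0 + \fm_0^l$.
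Then $\nu_\xi(b_i) = r \nu_0 w^i$, so
\[
\nu_\xi(f_J b^J) = \nu_\xi(f_J) + r \nu_0 \|J\|.
\]
By \eqref{eq:avoid}, the finite ones among these numbers are distinct.
By Lemma \ref{lem:poly}, at least one of them is finite.
Hence $\Phi(b_1, \dots, b_m)$ does not vanish at $\xi$.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:pf}

\begin{prop}\label{prop:theta}
There is $\theta \in \Theta$ with $\theta^c = \theta^{-1}$ such that $P + \pi P' B_\theta$ is invertible on $V_\xi^n$ whenever $\xi$ has order at least $p^{s_0}$ and is non-trivial on $\Gamma$.
\end{prop}

\begin{proof}
Let $B^0$ and $I$ be as in Proposition \ref{prop:open}.
By Proposition \ref{prop:twist}, there is $\theta_0$ with $B_{\theta_0} = B^0/2$ in $\cT_I$.
Put $\theta = \theta_0 \theta_0^*$.
Then $\theta^* = \theta$, and \eqref{eq:graph} shows that $B_\theta \in \cB$ and that $B_\theta = B^0$ in $\cT_I$.
Taking skew-Hermitian parts, we find $X \in M_n(\Lambda)$ with
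\[
B_\theta \equiv B^0 + XP - (XP)^* \pmod I.
\]

The last two terms can be removed by an isometry.
Let $p_1: \cH \to \cL_1 = \Lambda^n$ and $p_2: \cH \to \cH/\cU = \Lambda^n$ be the projections.
Define $Z \in \End_\Lambda(\cH)$ by
\[
h(Zv, v') = p_1(v')^* X p_2(v) - p_2(v')^* X^* p_1(v).
\]
Then $Z$ is skew-adjoint, and $Z\cU \subset \cU^\perp = \cU$.
So $Y = (1 - \pi Z/2)(1 + \pi Z/2)^{-1}$ is an isometry that preserves $\cU$, and $Y \equiv 1 - \pi Z \pmod{\pi^2}$.
It follows that $Y\cL_\theta$ is the graph of $\pi B$ for some $B \in \cB$ with
\[
B \equiv B_\theta - XP + (XP)^* \pmod \pi.
\]
Thus $B \equiv B^0 \pmod I$.
By Proposition \ref{prop:open}, $Y\cL_\theta \otimes V_\xi$ meets $\cU \otimes V_\xi$ trivially.
The same then holds for $\cL_\theta \otimes V_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_A}]
Take $\theta$ as in Proposition \ref{prop:theta}.
The character $\psi\theta$ is self-dual of type $\Sigma$.
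Since $\theta$ is ramified only at split primes, we have $w(\psi\theta) = w(\psi) = -1$.
Put $A' = A_{\psi\theta}$.
By Theorem \ref{thm:BD}, there is $s \geq \max(s_0, 1)$ with $\rank A'(E_s) > \rank A'(E_{s-1})$.
We define
\[
A = \Res_{E_s/\Q} A' \big/ \Res_{E_{s-1}/\Q} A'.
\]
Then $A(\Q)$ is infinite.

Suppose that $A(\wtil{F}) \otimes \Q \neq A(F) \otimes \Q$.
The fields $E_s$ and $\wtil{F}$ are linearly disjoint over $\Q$, so
\[
A(\wtil{F}) \otimes \Q = \bigl( A'(E_s\wtil{F}) / A'(E_{s-1}\wtil{F}) \bigr) \otimes \Q.
\]
This is a vector space over the field $M$ of complex multiplications, and we extend scalars by $\iota$.
We find a character $\xi$, non-trivial on $\Gamma$ and of order $p^s$ on $\Gamma'$, such that $\xi^{-1}$ occurs in $(A'(E_s\wtil{F}) \otimes \Q) \otimes_{M, \iota} \ol{\Q}_p$.

The Kummer map and Shapiro's lemma give a non-zero class in
\[
H^1(FE, \ol{\Q}_p(\psi\theta\xi)) = H^1(E, (V_\xi)_\theta).
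\]
It is unramified at the primes of good reduction away from $p$, and the local cohomology vanishes at the admissible primes.
Above $\Sigma^c$, the character $\psi\theta\xi$ is potentially unramified and of infinite order.
The Bloch--Kato subgroup $H^1_f$, which contains the Kummer image, is therefore zero there \cite[\S 3]{BK90}.
So, for a stable lattice $N$ in $V_\xi$ over a finite extension of $\cO$, the groups $\Sel((N/p^iN)_\theta)$ have unbounded order.
By \eqref{eq:graph}, this contradicts the invertibility of $P + \pi P' B_\theta$ on $V_\xi^n$.
Hence $A(\wtil{F}) \otimes \Q = A(F) \otimes \Q$.

It remains to bound the torsion.
Let $\ell$ be one of the two primes in Proposition \ref{prop:char}(e).
It is unramified in $E_s\wtil{F}$.
By Serre--Tate \cite{ST68}, some inertia element above $\ell$ acts on the prime-to-$\ell$ torsion of $A'$ as a root of unity $\zeta' \neq 1$ of $M$.
The prime-to-$\ell$ torsion of $A'(E_s\wtil{F})$ is thus killed by the isogeny $1 - \zeta'$.
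Using both primes, we see that the torsion subgroup of $A'(E_s\wtil{F})$ is finite.
As $A$ is isogenous to a subvariety of $\Res_{E_s/\Q} A'$, the torsion subgroup of $A(\wtil{F})$ is finite as well, say of order $t$.
For $x \in A(\wtil{F})$ and $\gamma \in \Gamma$, the point $\gamma x - x$ is torsion.
Therefore $tA(\wtil{F}) \subset A(F)$, and $A(\wtil{F})$ is finitely generated by the Mordell--Weil theorem.
\end{proof}

\section{Examples}\label{sec:eg}

Because the base field is arbitrary, Theorem \ref{thm:main_A} applies to any Galois extension of a number field whose group has an open subgroup isomorphic to $\Z_p^d$.
For odd $p$, each of the following fields $L$ thus carries an abelian variety $A$, defined over $\Q$, with $A(L)$ infinite and finitely generated:
\begin{itemize}
\item[(a)]
the field $F(\mu_{p^\infty})$, for any number field $F$;
\item[(b)]
the union of the ray class fields of $F$ modulo $\mathfrak{f} p^n$ ($n \geq 1$), for any modulus $\mathfrak{f}$;
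\item[(c)]
the field $F(X[p^\infty])$, for any abelian variety $X$ over $F$ with complex multiplication.
\end{itemize}
In case (b), the field $L$ contains the anticyclotomic $\Z_p$-extension of every imaginary quadratic subfield of $F$.
So if $F$ has such a subfield, elliptic curves over $\Q$ can have infinite rank over $L$ by \cite{Cor02, Vat03}, and $A$ cannot be taken arbitrarily.

\end{document}
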